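\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\toP}{\xrightarrow{\;P\;}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

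\begin{document}

\title[A martingale for evacuation and sliding paths]
{Second class particles, \\ evacuation paths and sliding paths: \\
a short proof by a martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma\'slanka and \'Sniady proved that the second class particle in a TASEP with a
uniformly random history follows a random arc of an ellipse, and that the
evacuation path and the sliding path of a large random square Young tableau
follow random meridians. We give a short proof of these results which needs
neither representation theory nor any previously known limit shape. The
conditional probability of a single descent is a martingale along the
evacuation path. Its limit distribution does not depend on time, so it is
asymptotically constant.

The same argument proves the conjecture of Ma\'slanka and \'Sniady that iterated
sliding paths are asymptotically independent. Together with Biane's limit shape
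theorem, it also removes the continuity assumption from their result on general
balanced shapes.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the three main results of Ma\'slanka and
\'Sniady \cite{MS22}. The first is about a particle system and is recalled in
Section~\ref{sec:tasep}. The other two are about the paths in Young tableaux
which are defined in Section~\ref{sec:paths}.

\subsection{The second class particle}
\label{sec:tasep}

\subsubsection{The setup}

Let $M,N\geq1$ be integers and put $n=MN$. Consider the sites
$-N+1,\dots,M-1$. At time $t=1$ every negative site carries a \emph{first class
particle} $\bullet$, the site $0$ carries the \emph{second class particle}
$\ast$, and every positive site carries a \emph{hole} $\circ$. A step of the
system is one of the exchanges
\begin{equation}\label{eq:moves}
{\bullet}{\circ}\to{\circ}{\bullet},\qquad
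{\ast}{\circ}\to{\circ}{\ast},\qquad
{\bullet}{\ast}\to{\ast}{\bullet}
\end{equation}
at two neighboring sites. The system gets stuck at time $t=n$, after $n-1$
steps. We choose the whole history uniformly at random and write $X(t)$ for the
position of $\ast$ at time $t$, with $X(0)=0$.

Limits are taken along a sequence of pairs $(M,N)$ such that $M,N\to\infty$ and
$M/N\to\theta\in(0,\infty)$. The index of this sequence is suppressed. We put
\[
\kappa=\frac{\theta-1}{\sqrt\theta},\qquad
\Xi_s(\alpha)=2\sqrt{\alpha(1-\alpha)}\;s+\kappa\alpha
\quad\text{for } s\in[-1,1],\ \alpha\in[0,1].
\]

\subsubsection{The first main result}

\begin{theorem}[{\cite[Theorem~1.1]{MS22}}]\label{thm:particle}
There are random variables $S=S_{M,N}$ with values in $[-1,1]$ such that
\[
\sup_{\alpha\in[0,1]}
\left|\frac{X(\lceil\alpha n\rceil)}{\sqrt n}-\Xi_S(\alpha)\right|\toP0 .
\]
The distribution of $S$ converges to the standard semicircle law, which has the
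density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$.
\end{theorem}

Here $\toP$ denotes convergence in probability. The proof is completed in
Section~\ref{sec:particles}.

\subsection{Two paths in a Young tableau}
\label{sec:paths}

We use the French convention and identify a box with its lower left corner
$(x,y)$. The \emph{Russian coordinates} of a point are $u=x-y$ and $v=x+y$. Two
boxes are \emph{adjacent} if they share an edge. Let $\Tab_\lambda$ be the set
of standard tableaux of a shape $\lambda$ with $n$ boxes. For
$T\in\Tab_\lambda$ we write $\pos_t T$ for the box which contains $t$, and
$T|_{\le t}$, $T|_{>t}$ for the parts of $T$ with entries $\le t$ and $>t$.

\emph{Jeu de taquin} erases the smallest entry of a tableau. It then repeatedly
fills the empty box with the smaller of the entries to its right and above it,
until there is no such entry. The outcome, without renumbering, is denoted by
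$j(T)$. The route of the empty box is the \emph{sliding path}. For
$1\le t\le n$ let
\begin{align*}
\bq_t(T)&=\text{the last box of the sliding path whose entry in $T$ is at most $t$},\\
\be_t(T)&=\pos_n j^{\,n-t}(T),
\end{align*}
and let $\bq_0=\be_0=(0,0)$. Thus $(\bq_t)$ is the sliding path in its
\emph{lazy parametrization}. The sequence $\be_n,\be_{n-1},\dots,\be_1$, which
follows the largest entry as $j$ is iterated, is the \emph{evacuation path}.
The Cartesian coordinates of $\bq_t$ and $\be_t$ are nondecreasing in $t$.

\subsection{The idea of the proof}

We have to show that the relative position of $\be_t$ along the level curve of
the tableau, called its longitude, hardly depends on~$t$. Place one more random
entry after the largest one, and ask whether it lies to the left of it. The
conditional probability of this event is approximately the longitude. Jeu de
taquin does not change the answer to the question, so these conditional
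probabilities form a martingale. At every macroscopic time its distribution is
nearly uniform on $[0,1]$. A martingale whose second moment does not grow is
constant.

\subsection{The content of the paper}

Section~\ref{sec:results} states the results on tableaux and compares our
argument with earlier work. Section~\ref{sec:prelim} recalls two classical
facts. The two essential steps are in Section~\ref{sec:next}, which finds the
conditional distribution of the next entry, and in
Section~\ref{sec:martingale}, which contains the martingale.
Sections~\ref{sec:evacuation}--\ref{sec:particles} deduce the three main
results. Section~\ref{sec:general} treats general shapes and is not used
elsewhere.

\section{The limit shape of the two paths}
\label{sec:results}

Until Section~\ref{sec:general}, the random tableau $T$ is a uniform element of
$\Tab_\lambda$, where $\lambda$ is the rectangle with $N$ rows and $M$ columns.

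\subsection{Level curves and meridians}

Let $\nu_\alpha$ be the image of the standard semicircle law under
$s\mapsto\Xi_s(\alpha)$, and let $F_\alpha$ be its distribution function. Its
quantile function is
\[
Q_\alpha(\psi)=\Xi_{F_{\mathrm{SC}}^{-1}(\psi)}(\alpha),\qquad\psi\in[0,1],
\]
where $F_{\mathrm{SC}}\colon[-1,1]\to[0,1]$ is the distribution function of the
standard semicircle law. For $0<\alpha<1$ the density of $\nu_\alpha$ is
\[
f_\alpha(u)=
\frac{\sqrt{\big(4\alpha(1-\alpha)-(u-\kappa\alpha)^2\big)_+}}
{2\pi\alpha(1-\alpha)}\le\frac1{\pi\sqrt{\alpha(1-\alpha)}} .
\]
Define the \emph{level curves} by
\begin{equation}\label{eq:Omega}
\Omega_\alpha(u)=|u|+2\int_0^\alpha f_\beta(u)\dd\beta ,\qquad \alpha\in[0,1],
\end{equation}
and let $P_{\alpha,\psi}$ be the point with Russian coordinates
\begin{equation}\label{eq:P}
u=Q_\alpha(\psi),\qquad v=\Omega_\alpha\big(Q_\alpha(\psi)\big).
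\end{equation}
The curve $\alpha\mapsto P_{\alpha,\psi}$ is the \emph{meridian} of
\emph{longitude} $\psi$. By dominated convergence $\Omega_\alpha(u)$ is jointly
continuous, so $P$ is uniformly continuous on $[0,1]^2$.

\begin{remark}\label{rem:square}
For $\theta=1$ these are the meridians of \cite{MS22}. There $\Omega_\alpha$ is
replaced by the curve of Pittel and Romik \cite{PR07}, which can be written as
\[
h_\alpha(u)=1+\frac2\pi\Big(u\arctan\frac{wu}{k}-\arctan\frac wk\Big),
\qquad w=1-2\alpha,\quad k=\sqrt{1-w^2-u^2}.
\]
Fix $|u|<1$ and consider the interval of those $\alpha$ for which $k>0$. The
derivatives of the two arctangents in $w$ are $u/\big(k(1-w^2)\big)$ and $1/k$,
which gives $\partial_\alpha h_\alpha(u)=2f_\alpha(u)$. At the left end of the
interval $h_\alpha(u)$ tends to $|u|$. Hence $h_\alpha=\Omega_\alpha$ on the
support of $\nu_\alpha$.
\end{remark}

\subsection{The second and the third main result}

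\begin{theorem}[Evacuation paths]\label{thm:evacuation}
There are functions $\Psi\colon\Tab_\lambda\to[0,1]$ such that the distribution
of $\Psi(T)$ converges to the uniform distribution on $[0,1]$ and
\[
\sup_{\alpha\in[0,1]}
\left|\frac{\be_{\lceil\alpha n\rceil}(T)}{\sqrt n}-P_{\alpha,\Psi(T)}\right|\toP0 .
\]
\end{theorem}

\begin{theorem}[Sliding paths]\label{thm:sliding}
There are functions $\widetilde\Psi\colon\Tab_\lambda\to[0,1]$ such that the
distribution of $\widetilde\Psi(T)$ converges to the uniform distribution on
$[0,1]$ and
\[
\sup_{\alpha\in[0,1]}
\left|\frac{\bq_{\lceil\alpha n\rceil}(T)}{\sqrt n}
-P_{\alpha,\widetilde\Psi(T)}\right|\toP0 .
\]
\end{theorem}

For $M=N$ these are Theorems~2.3 and~2.4 of \cite{MS22}; in the former, time is
measured by $1-\alpha$. The proofs are given in Sections~\ref{sec:evacuation}
and~\ref{sec:sliding}.

\subsection{Independence of iterated sliding paths}

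The \emph{dual promotion} $\partial T$ is obtained from $j(T)$ by lowering all
entries by $1$ and writing $n$ in the vacated box. Slides can be undone, so
$\partial$ is a bijection of $\Tab_\lambda$. In Section~\ref{sec:sliding} we also
obtain the following statement, which for squares is
\cite[Conjecture~2.5]{MS22}.

\begin{corollary}\label{cor:independence}
For each fixed $k$, the distribution of
$\big(\widetilde\Psi(\partial^rT)\big)_{0\le r<k}$ converges to the uniform
distribution on $[0,1]^k$.
\end{corollary}

\subsection{What is borrowed and what is new}

The only earlier proof of the three theorems known to us is that of
\cite{MS22}. It develops the method of Romik and \'Sniady \cite{RS15} for
infinite Plancherel tableaux; see \cite{RS26} for recent work on that model.
The largest entry is compared with a growing number of auxiliary entries, which
are conditioned to be ordered from left to right. This requires a coupling of
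two measures on tableaux, and a law of large numbers for the auxiliary entries.
These are obtained from Jucys--Murphy elements, bounds on characters of the
symmetric groups, and approximate factorization of characters. The limit shape
theorems of Pittel and Romik \cite{PR07} and of Biane \cite{Bia98} are further
inputs, and rectangles need a computation in free probability.

From \cite{MS22} we keep the geographic coordinates, the use of $\partial$ to
compare different times, the use of monotonicity to get uniform convergence,
and the reduction of particles to sliding paths and then to evacuation paths.
The fact that jeu de taquin preserves the order of consecutive entries is also
central in \cite{RS15,MS22}.

Two steps are new, to our knowledge. The martingale of
Section~\ref{sec:martingale} makes one unconditioned auxiliary entry sufficient,
so that no coupling is needed. The covariance argument of
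Section~\ref{sec:next} gives the semicircle law directly, and the limit shape
then follows by integration. This reverses the order of \cite{PR07}. The only
enumerative result quoted in the proof of the three theorems is the hook-length
formula, in the form of Fact~\ref{fact:kerov}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Jeu de taquin and descents}

Write $\lambda^t=\sh T|_{\le t}$. Entries increase along the sliding path, so
\begin{equation}\label{eq:restriction}
j(T)|_{\le t}=j(T|_{\le t}),
\end{equation}
and $\bq_t$ is the removable box of $\lambda^t$ which is vacated by this slide.
The definition of $j$ therefore amounts to the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.8\textwidth}{If $\pos_{t+1}T$ is adjacent to $\bq_t$, then $t+1$ slides
into $\bq_t$ and $\bq_{t+1}=\pos_{t+1}T$. Otherwise $t+1$ stays in place and
$\bq_{t+1}=\bq_t$.}
\end{equation}

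We call $t$ a \emph{descent} of $T$ if $u(\pos_{t+1}T)<u(\pos_tT)$. The next
fact is classical.

\begin{fact}\label{fact:descent}
Let $2\le t<n$. Then $t$ is a descent of $T$ if and only if it is a descent of
$j(T)$.
\end{fact}

\begin{proof}
The integer $u(\pos_{t+1})-u(\pos_t)$ is nonzero in both tableaux: if $t$ were
at $(x,y)$ and $t+1$ on the same diagonal, then the entry at $(x+1,y)$ would lie
strictly between them. So its sign can change only if both entries move, and in
different directions. In that case the sliding path visits consecutively some
box $(x,y)$, the box of $t$, and the box $(x+1,y+1)$ of $t+1$. The fourth entry
of this $2\times2$ square is smaller than $t+1$. It is also larger than $t$,
because the path chose $t$. This is impossible.
\end{proof}

\subsection{The hook-length formula}

For a Young diagram $\mu$ put
\[
H_\mu(z)=\frac{\prod_a(z-a)}{\prod_r(z-r)},
\]
where $a$ and $r$ run over the $u$-coordinates of its addable and its removable
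boxes, respectively. The numerator has one factor more than the denominator.

\begin{fact}[{Kerov \cite[Eq.~(2.5), Lemmas~2.6 and~3.3]{Ker00}}]\label{fact:kerov}
Let $U$ be the $u$-coordinate of the largest entry in a uniformly random
standard tableau of a nonempty shape $\mu$. Then
\[
H_\mu(z)=z-|\mu|\;\E\,\frac1{z-U}.
\]
\end{fact}

This is the partial fraction expansion of $H_\mu$. By the hook-length formula,
$|\mu|\,\Prob(U=r)$ is a product of ratios of hook lengths along one row and one
column. The product telescopes to minus the residue of $H_\mu$ at $r$.

\section{The distribution of the \texorpdfstring{$u$}{u}-coordinate of the next entry}
\label{sec:next}

Fix $C$ such that $M,N\le C\sqrt n$ and all $\nu_\alpha$ are supported in
$[-C,C]$. Put
\[
c_t=c_t(T)=\frac{u(\pos_tT)}{\sqrt n}\in[-C,C],
\]
and let $\rho_t$ be the conditional distribution of $c_{t+1}$ given $T|_{\le t}$.
Given $\lambda^t$, the tableaux $T|_{\le t}$ and $T|_{>t}$ are independent and
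uniform. In particular $\rho_t$ depends only on $\lambda^t$.

\begin{proposition}\label{prop:next}
If $t/n\to\alpha\in(0,1)$, then
$\int\phi\dd\rho_t\toP\int\phi\dd\nu_\alpha$ for every continuous function
$\phi$.
\end{proposition}

We prove this at the end of the section by playing two lemmas against each
other. The first says that consecutive entries are not negatively correlated in
the limit. The second forces a negative correlation unless $\rho_t$ is
concentrated.

\subsection{Consecutive entries are almost exchangeable}

The Bender--Knuth involution $\sigma_t$ of $\Tab_\lambda$ \cite{BK72} swaps the
entries $t$ and $t+1$ if they are not adjacent, and does nothing otherwise. The
$u$-coordinates of adjacent boxes differ by $1$. So in both cases
\begin{equation}\label{eq:BK}
\text{$\sigma_t$ swaps $c_t$ and $c_{t+1}$ up to an error of at most $n^{-1/2}$,}
\end{equation}
and it leaves all other entries in place.

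\begin{lemma}\label{lem:exchange}
Let $\phi$ be a Lipschitz function on $[-C,C]$ and put $\xi_t=\phi(c_t)$. If
$n-t\to\infty$, then
\[
\E\xi_{t+1}-\E\xi_t\to0\qquad\text{and}\qquad
\liminf\Cov(\xi_t,\xi_{t+1})\ge0 .
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:BK}. For the second we use the usual
argument for exchangeable sequences. Fix $k\ge2$ and let $t\le a<b<t+k$. Apply
$\sigma_{a-1},\dots,\sigma_t$ and then $\sigma_{b-1},\dots,\sigma_{t+1}$. The new
tableau is uniform, and its pair $(c_t,c_{t+1})$ differs from the old pair
$(c_a,c_b)$ by at most $kn^{-1/2}$ in each coordinate. Thus
$\Cov(\xi_a,\xi_b)=\Cov(\xi_t,\xi_{t+1})+o(1)$, and
\[
0\le\Var(\xi_t+\dots+\xi_{t+k-1})
\le k\|\phi\|_\infty^2+k(k-1)\Cov(\xi_t,\xi_{t+1})+o(1).
\]
Divide by $k(k-1)$, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\subsection{A diagram and its complement}

Let $1\le t<n$ and $z>C$. Put $\kappa_n=(M-N)/\sqrt n$, so that
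$\kappa_n\to\kappa$, and
\[
G^-=\E\Big[\frac1{z-c_t}\,\Big|\,\lambda^t\Big],\qquad
G^+=\E\Big[\frac1{z-c_{t+1}}\,\Big|\,\lambda^t\Big].
\]
The next identity is a rewriting of Kerov's formula. Its role is similar to that
of the discrete loop equations in \cite{BGG17}.

\begin{lemma}\label{lem:identity}
For every value of $\lambda^t$,
\begin{equation}\label{eq:identity}
\Big(z-\frac tn\,G^-\Big)\Big(z-\kappa_n-\frac{n-t}n\,G^+\Big)=z^2-\kappa_nz-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\lambda^t$. The half-turn of the rectangle takes the complement of
$\mu$ to a Young diagram $\bar\mu$ and replaces $u$ by $M-N-u$. After we reverse
the order of the entries, it takes $T|_{>t}$ to a uniform tableau of shape
$\bar\mu$ whose largest entry is the former $t+1$. With $U_t=u(\pos_tT)$,
Fact~\ref{fact:kerov} gives
\begin{align*}
H_\mu(w)&=w-t\;\E\Big[\frac1{w-U_t}\,\Big|\,\lambda^t\Big],\\
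-H_{\bar\mu}(M-N-w)&=w-(M-N)-(n-t)\;\E\Big[\frac1{w-U_{t+1}}\,\Big|\,\lambda^t\Big].
\end{align*}
Both left-hand sides are ratios of monic polynomials in $w$. To multiply them,
consider the lattice path from $(0,N)$ to $(M,0)$ which separates $\mu$ from its
complement. Each turn of this path gives an addable box of one of $\mu,\bar\mu$
and a removable box of the other, and the two factors cancel. There remain the
addable boxes outside the rectangle. The factor $w-M$ comes from $\mu$ if the
first row of $\mu$ is full, and from $\bar\mu$ otherwise. The same holds for
$w+N$ and the first column. So the product is $(w-M)(w+N)$. Substitute
$w=z\sqrt n$ and divide by $n=MN$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:next}}

\begin{proof}
Fix $z\ge C+2$ and take $\phi(x)=1/(z-x)$, which maps $[-C,C]$ into
$[0,\frac12]$. Then $G^+=\int\phi\dd\rho_t$. Call the two factors on the left of
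\eqref{eq:identity} $A$ and $B$. Both lie in $[1,2z]$, and their product is not
random. If $(A',B')$ is an independent copy of $(A,B)$, then
$A-A'=-(A/B')(B-B')$, and so
\[
\Cov(A,B)=\tfrac12\,\E\big[(A-A')(B-B')\big]\le-\frac{\Var B}{2z}.
\]
On the other hand, $c_t$ and $c_{t+1}$ are independent given $\lambda^t$. Hence
\[
\Cov(A,B)=\frac{t(n-t)}{n^2}\,\Cov\big(\phi(c_t),\phi(c_{t+1})\big)\ge-o(1)
\]
by Lemma~\ref{lem:exchange}. It follows that $\Cov(A,B)\to0$ and $\Var B\to0$,
so that $\Var G^+\to0$.

It remains to find the limit of $\E G^+$. We have
$\E A\cdot\E B\to z^2-\kappa z-1$, and $\E G^+-\E G^-\to0$ by
Lemma~\ref{lem:exchange}. So each limit point $g\in[0,\frac12]$ of $\E G^+$
satisfies $(z-\alpha g)\big(z-\kappa-(1-\alpha)g\big)=z^2-\kappa z-1$, that is,
\[
\alpha(1-\alpha)\,g^2-(z-\kappa\alpha)\,g+1=0 .
\]
This is the familiar equation for the Cauchy transform $\int\phi\dd\nu_\alpha$
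of the semicircle law with mean $\kappa\alpha$ and variance $\alpha(1-\alpha)$.
The product of its roots is at least $4$, so only one root lies in
$[0,\frac12]$. Therefore $G^+\toP\int\phi\dd\nu_\alpha$.

Finally, the functions $1/(z-x)$ with $z\ge C+2$ span a dense subspace of the
continuous functions on $[-C,C]$. Indeed, expanding at $z=\infty$ shows that
their closed span contains all polynomials.
\end{proof}

We will use two standard consequences, valid when $t/n\to\alpha\in(0,1)$. Since
$F_\alpha$ is continuous, weak convergence gives uniform convergence of the
distribution functions:
\begin{equation}\label{eq:cdf}
\sup_{x\in\R}\big|\rho_t\big((-\infty,x)\big)-F_\alpha(x)\big|\toP0 .
\end{equation}
By successive conditioning we also get, for each fixed $k\ge1$,
\begin{equation}\label{eq:iid}
\text{the distribution of $(c_{t-k+1},\dots,c_t)$ converges to $\nu_\alpha^{\otimes k}$.}
\end{equation}

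\section{The longitude as a martingale}
\label{sec:martingale}

For $1\le t\le n$ let $T^{(t)}=\partial^{\,n-t}T$. Each of these tableaux is
uniform in $\Tab_\lambda$. By \eqref{eq:restriction},
$T^{(t-1)}|_{\le t-1}$ arises from $T^{(t)}|_{\le t}$ by applying $j$ and
lowering the entries by~$1$. This has two consequences. First,
\begin{equation}\label{eq:e}
\be_t(T)=\pos_tT^{(t)} .
\end{equation}
Second, the $\sigma$-algebras $\F_t$ generated by $T^{(t)}|_{\le t}$ increase
with $t$.

By Fact~\ref{fact:descent}, the event
\[
D=\big\{\text{$t$ is a descent of $T^{(t)}$}\big\}
\]
is the same for all $t\in\{1,\dots,n-1\}$. (For rectangles it is the event that
$n$ is a cyclic descent of $T$ in the sense of Rhoades \cite{Rho10}.) We
consider the martingale
\[
Z_t=\Prob(D\mid\F_t),
\]
and define the longitude of $T$ by $\Psi=Z_{\lfloor n/2\rfloor}$.

\begin{proposition}\label{prop:longitude}
The distribution of $\Psi$ converges to the uniform distribution on $[0,1]$. If
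$t/n\to\alpha\in(0,1)$ and $Y_t=u(\be_t)/\sqrt n$, then
\[
F_\alpha(Y_t)-\Psi\toP0\qquad\text{and}\qquad Y_t-Q_\alpha(\Psi)\toP0 .
\]
\end{proposition}

\begin{proof}
Let $c_t$, $c_{t+1}$ and $\rho_t$ refer to the uniform tableau $T^{(t)}$. Then
$Y_t=c_t$ and $D=\{c_{t+1}<c_t\}$, so $Z_t=\rho_t\big((-\infty,Y_t)\big)$. By
\eqref{eq:cdf},
\[
Z_t-F_\alpha(Y_t)\toP0 .
\]
By \eqref{eq:iid} the distribution of $Y_t$ converges to $\nu_\alpha$. Hence
$Z_t$ is asymptotically uniform on $[0,1]$, and $\E Z_t^2\to\frac13$. This holds
for every $\alpha\in(0,1)$, and in particular it applies to $\Psi$. Martingale
increments are orthogonal, so
\[
\E(Z_t-\Psi)^2=\big|\E Z_t^2-\E\Psi^2\big|\longrightarrow
\big|\tfrac13-\tfrac13\big|=0 .
\]
This proves that $F_\alpha(Y_t)-\Psi\toP0$.

Consequently $(Y_t,\Psi)$ converges in distribution to $(Q_\alpha(V),V)$, where
$V$ is uniform on $[0,1]$. The monotone function $Q_\alpha$ is continuous almost
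everywhere, so the continuous mapping theorem gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:evacuation}}
\label{sec:evacuation}

It remains to recover the $v$-coordinate and to make the convergence uniform in
time.

\subsection{The level curves}

Let $v=\omega_t(u)$ be the upper boundary of the diagram $\lambda^t$ scaled by
$n^{-1/2}$, extended by $|u|$. This \emph{profile} is $1$-Lipschitz and equals
$|u|$ outside $[-C,C]$. The next lemma is the limit shape theorem of
\cite{PR07}. We obtain it by integrating the rate of growth, as in Kerov's
differential model \cite{Ker99}.

\begin{lemma}\label{lem:shape}
If $t/n\to\alpha\in[0,1]$, then $\sup_u|\omega_t(u)-\Omega_\alpha(u)|\toP0$.
\end{lemma}

\begin{proof}
Let $\phi$ be Lipschitz. In Russian coordinates a scaled box has area $2/n$, so
\[
\int\phi(u)\big(\omega_t(u)-|u|\big)\dd u
=\frac2n\sum_{s=0}^{t-1}\phi(c_{s+1})+O(n^{-1/2}).
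\]
The variables $\phi(c_{s+1})-\int\phi\dd\rho_s$ are bounded martingale
differences. Up to an error $O(n^{-1/2})$ in $L^2$, the right-hand side is thus
$2\int_0^{t/n}\big(\int\phi\dd\rho_{\lfloor\beta n\rfloor}\big)\dd\beta$. By
Proposition~\ref{prop:next} and bounded convergence, this tends in $L^1$ to
\[
2\int_0^\alpha\Big(\int\phi\dd\nu_\beta\Big)\dd\beta
=\int\phi(u)\big(\Omega_\alpha(u)-|u|\big)\dd u .
\]
Now take for $\phi$ probability densities concentrated near the points of a fine
finite grid in $[-C,C]$. Since $\omega_t$ is $1$-Lipschitz and $\Omega_\alpha$
is uniformly continuous, the lemma follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:evacuation}]
We claim that for each fixed $\alpha\in[0,1]$,
\begin{equation}\label{eq:pointwise}
\Delta(\alpha):=
\big\|n^{-1/2}\,\be_{\lceil\alpha n\rceil}-P_{\alpha,\Psi}\big\|_\infty\toP0 .
\end{equation}
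This is trivial for $\alpha=0$. Let $\alpha>0$ and $t=\lceil\alpha n\rceil$. For
the $u$-coordinate we need $Y_t-Q_\alpha(\Psi)\toP0$. This is
Proposition~\ref{prop:longitude} if $\alpha<1$, and it reads
$\kappa_n\to\kappa$ if $\alpha=1$. By \eqref{eq:e}, the upper right corner of
the box $\be_t$ lies on the boundary of the shape of $T^{(t)}|_{\le t}$. So
Lemma~\ref{lem:shape}, applied to $T^{(t)}$, gives
\begin{equation}\label{eq:v}
n^{-1/2}\,v(\be_t)-\Omega_\alpha(Y_t)\toP0 .
\end{equation}
Since $\Omega_\alpha$ is uniformly continuous, \eqref{eq:pointwise} follows.

Both Cartesian coordinates of $\be_t$ are monotone in $t$. Therefore, for every
integer $k\ge1$,
\[
\sup_{\alpha\in[0,1]}\Delta(\alpha)\le\max_{0\le i\le k}\Delta(i/k)
+\sup_{\psi}\ \sup_{|\alpha-\beta|\le1/k}\|P_{\alpha,\psi}-P_{\beta,\psi}\|_\infty .
\]
The first term tends to $0$ in probability. The second does not depend on $n$
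and tends to $0$ as $k\to\infty$.
\end{proof}

\section{From evacuation paths to sliding paths}
\label{sec:sliding}

The two paths are exchanged by Sch\"utzenberger's involution \cite{Sch63}, as
was shown in \cite[Section~9]{MS22}. For completeness we derive this from
Fomin's growth diagrams \cite[Chapter~7, Appendix~1]{Sta99}. For a standard
tableau $T$ of any shape with $n$ boxes put
\[
\lambda_T(a,b)=\sh j^{\,a}(T|_{\le b}),\qquad 0\le a\le b\le n .
\]

\begin{fact}\label{fact:involution}
For every shape $\lambda$ there is an involution $T\mapsto T^*$ of
$\Tab_\lambda$ such that $\lambda_{T^*}(a,b)=\lambda_T(n-b,n-a)$.
\end{fact}

\begin{proof}
The array $L=\lambda_T$ has the following properties. The diagram $L(a,b)$ has
$b-a$ boxes, it grows with the interval $[a,b]$, and $L(0,n)=\lambda$. Moreover,
for $a<b<n$ the diagrams $L(a,b)$ and $L(a+1,b+1)$ are equal if and only if the
two boxes of $L(a,b+1)/L(a+1,b)$ are adjacent. This is rule \eqref{eq:rule}
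applied to $j^a(T)$.

The last property determines $L(a+1,b+1)$ from the other three diagrams. So an
array with all these properties is determined by its row $a=0$, and it equals
$\lambda_T$ for exactly one $T\in\Tab_\lambda$. The properties are invariant
under the reflection $(a,b)\mapsto(n-b,n-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sliding}]
We have
\[
\bq_t(T)=\lambda_T(0,t)/\lambda_T(1,t)
=\lambda_{T^*}(n-t,n)/\lambda_{T^*}(n-t,n-1)=\be_t(T^*).
\]
Since $T^*$ is uniform, we can take $\widetilde\Psi(T)=\Psi(T^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independence}]
Let $m=\lfloor n/2\rfloor$ and $b_r=\bq_{m-r}(\partial^rT)$.
Proposition~\ref{prop:longitude}, applied to $(\partial^rT)^*$, gives
$\widetilde\Psi(\partial^rT)-F_{1/2}\big(u(b_r)/\sqrt n\big)\toP0$. On the other
hand,
\[
b_r=\lambda_T(r,m)/\lambda_T(r+1,m)=\pos_{m-r}\big((T|_{\le m})^*\big).
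\]
The tableau $T|_{\le m}$ is uniform given its shape, so $(T|_{\le m})^*$ has the
same distribution as $T|_{\le m}$. Now apply \eqref{eq:iid}.
\end{proof}

\section{From tableaux to particles. Proof of Theorem~\ref{thm:particle}}
\label{sec:particles}

We use Rost's encoding of diagrams \cite{Ros81}, with the second class particle
represented by a pair of sites as in \cite{FP05} and \cite[Section~7]{RS15}.

\begin{proof}[Proof of Theorem~\ref{thm:particle}]
Follow the boundary of $\lambda^t$ from $(0,N)$ to $(M,0)$, and write $\bullet$
for a step down and $\circ$ for a step to the right. The boxes of the rectangle
which can be added to $\lambda^t$ correspond to the factors ${\bullet}{\circ}$
of this word. Adding such a box turns its factor into ${\circ}{\bullet}$.

The removable box $\bq_t=(x,y)$ corresponds to a factor ${\circ}{\bullet}$
preceded by $x+N-1-y$ letters. Replace this factor by a single letter $\ast$ and
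place the new word on the sites $-N+1,\dots,M-1$. Then $\ast$ is at the site
$x-y=u(\bq_t)$. For $t=1$ we get the initial configuration.

By \eqref{eq:rule}, adding a box which is not adjacent to $\bq_t$, the box to
the right of $\bq_t$, or the box above $\bq_t$ performs the first, the second or
the third exchange in \eqref{eq:moves}, respectively. Each allowed exchange
comes from exactly one box. So we have a bijection between $\Tab_\lambda$ and
the set of histories, under which $X(t)=u(\bq_t)$. Take the $u$-coordinate in
Theorem~\ref{thm:sliding} and put $S=F_{\mathrm{SC}}^{-1}(\widetilde\Psi)$.
\end{proof}

\section{Generalization to non-rectangular tableaux}
\label{sec:general}

\subsection{The setup and the result}

Now let $\lambda$ run through any sequence of diagrams with $n\to\infty$ boxes
and at most $C\sqrt n$ rows and columns, whose scaled profiles converge
uniformly to a function $\Omega_1$. Let $T$ be uniform in $\Tab_\lambda$. We
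recall the objects needed to define the meridians in this case.

A \emph{continuous diagram} is a $1$-Lipschitz function $\omega$ which equals
$|u|$ outside $[-C,C]$. Put $|\omega|=\frac12\int(\omega(u)-|u|)\dd u$. If
$|\omega|>0$, the equations
\begin{equation}\label{eq:cotransition}
\frac1{G_\omega(z)}=z\exp\Big(-\int\frac{\omega(u)-|u|}{2(z-u)^2}\dd u\Big)
=z-|\omega|\int\frac{\mathrm{d}\nu_\omega(x)}{z-x}
\end{equation}
define the function $G_\omega$ and a probability measure $\nu_\omega$ on
$[-C,C]$, the \emph{cotransition measure} \cite[Section~4]{Rom04}. They show
that $\nu_\omega$ depends continuously on $\omega$. For $\omega=\omega_t$ the
middle expression is the rescaled $H_{\lambda^t}$, so $\nu_{\omega_t}$ is the
conditional distribution of $c_t$ given $\lambda^t$. The \emph{$R$-transform} is
defined near $0$ by $R_\omega(G_\omega(z))=z-1/G_\omega(z)$.

\begin{fact}[{Biane \cite[Theorems~1.2 and~1.5.1]{Bia98}}]\label{fact:biane}
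For each $\alpha\in(0,1]$ the profile $\omega_{\lfloor\alpha n\rfloor}$ converges
uniformly, in probability, to the continuous diagram $\Omega_\alpha$ with
$R_{\Omega_\alpha}(w)=R_{\Omega_1}(\alpha w)$.
\end{fact}

Put $\nu_\alpha=\nu_{\Omega_\alpha}$, together with $\Omega_0(u)=|u|$ and
$\nu_0=\delta_0$. Let $F_\alpha$ be the distribution function of $\nu_\alpha$,
let $Q_\alpha(\psi)=\inf\{u\in\supp\nu_\alpha:F_\alpha(u)\ge\psi\}$, and define
$P_{\alpha,\psi}$ by \eqref{eq:P}.

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:evacuation} and~\ref{thm:sliding} and
Corollary~\ref{cor:independence} hold in this setting.
\end{theorem}

The two theorems are extended in \cite[Theorem~10.5]{MS22} under the assumption
that $P$ is continuous on $[0,1]^2$, which fails for L-shaped diagrams.
Problem~10.8 of that paper asks for a substitute for this assumption. By
Theorem~\ref{thm:general}, none is needed.

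\subsection{Regularity of the meridians}

Suppose that $\omega\le\omega'$ are continuous diagrams. Their difference is
$2$-Lipschitz, so $\sup(\omega'-\omega)\le2\sqrt{|\omega'|-|\omega|}$. We have
$|\omega_t|=t/n$ and $|\Omega_\alpha|=\alpha$. Hence Fact~\ref{fact:biane}
implies the statement of Lemma~\ref{lem:shape}, and
$\alpha\mapsto\Omega_\alpha$ is continuous in the supremum norm.

\begin{lemma}\label{lem:regular}
For $0<\alpha<1$ the function $F_\alpha$ is continuous. The meridians
$\alpha\mapsto P_{\alpha,\psi}$, $\psi\in[0,1]$, are equicontinuous on $[0,1]$.
\end{lemma}

\begin{proof}
We identify $\nu_\alpha$ as a free convolution with a semicircle law. This is an
instance of a result of Belinschi and Nica \cite{BN08}, and we include the short
calculation. Let $g_\alpha(z)=\int(z-x)^{-1}\dd\nu_\alpha(x)$. By
\eqref{eq:cotransition},
$R_{\Omega_\alpha}(G_{\Omega_\alpha}(z))=\alpha g_\alpha(z)$. For large real $z$
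let $\zeta$ be the large real solution of
$G_{\Omega_1}(\zeta)=\alpha G_{\Omega_\alpha}(z)$. Fact~\ref{fact:biane} gives
$g_1(\zeta)=\alpha g_\alpha(z)$, and therefore
\[
\zeta=g_1(\zeta)+\frac1{G_{\Omega_1}(\zeta)}=\frac z\alpha-(1-\alpha)g_\alpha(z).
\]
Substituting this back, we get
\begin{equation}\label{eq:pastur}
g_\alpha(z)=\int\frac{\mathrm{d}\nu_1(x)}{z-\alpha x-\alpha(1-\alpha)g_\alpha(z)} .
\end{equation}
The equation extends analytically to the upper half-plane, where
$\operatorname{Im}g_\alpha<0$. There it implies
$\alpha(1-\alpha)\,|\operatorname{Im}g_\alpha|^2\le1$, so $\nu_\alpha$ has no
atoms.

Let $A_m$ be real diagonal $m\times m$ matrices of norm at most $C$ whose
spectral distributions tend to $\nu_1$. Let $W_m$ be GUE matrices, normalized so
that $\|W_m\|\to2$. By Pastur's theorem \cite{Pas72}, the spectral distribution
of $\alpha A_m+\sqrt{\alpha(1-\alpha)}\,W_m$ converges in probability to the
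unique probability measure whose Cauchy transform solves \eqref{eq:pastur}. So
its limit is $\nu_\alpha$, and this is also true for $\alpha=0,1$. By Weyl's
inequality, a Hermitian perturbation moves each ordered eigenvalue by at most
its norm. Passing to the limit, we obtain
\[
|Q_\alpha(\psi)-Q_\beta(\psi)|\le
C|\alpha-\beta|+2\Big|\sqrt{\alpha(1-\alpha)}-\sqrt{\beta(1-\beta)}\Big|
\]
at the common continuity points of $Q_\alpha$ and $Q_\beta$ in $(0,1)$.
One-sided continuity extends this to all $\psi\in[0,1]$. The functions
$\Omega_\alpha$ are $1$-Lipschitz and depend continuously on $\alpha$, so the
second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
We first prove Proposition~\ref{prop:next} in this setting. It is enough to
consider a Lipschitz function $\phi$ with $\int\phi\dd\nu_\alpha=0$. Put
$\xi_s=\phi(c_s)$. For each fixed $i\ge1$,
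\[
\E\big[\xi_{t+i}\,\big|\,T|_{>t+i}\big]=\int\phi\dd\nu_{\omega_{t+i}}\toP0 ,
\]
so $\E\,\xi_{t+i}\xi_{t+l}\to0$ for fixed $l>i$. The involutions $\sigma_s$ with
$s>t$ do not change $T|_{\le t}$. Hence \eqref{eq:BK} gives, for fixed $k$,
\[
\int\phi\dd\rho_t
=\E\Big[\frac{\xi_{t+1}+\dots+\xi_{t+k}}k\,\Big|\,T|_{\le t}\Big]+O(n^{-1/2}).
\]
By Jensen's inequality,
$\limsup\E\big(\int\phi\dd\rho_t\big)^2\le\|\phi\|_\infty^2/k$. Let
$k\to\infty$.

In view of Lemma~\ref{lem:regular}, the proofs of
Proposition~\ref{prop:longitude}, Theorems~\ref{thm:evacuation}
and~\ref{thm:sliding}, and Corollary~\ref{cor:independence} now apply without
change, with one exception. The box $\be_n$ is now random, so
\eqref{eq:pointwise} needs a new argument for $\alpha=1$.

The distribution of $Y_n=c_n(T)$ is $\nu_{\omega_n}$, which tends to $\nu_1$.
Together with \eqref{eq:iid} and \eqref{eq:v}, this shows that for every
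$\alpha\in(0,1]$,
\[
n^{-1/2}\,\E\,v(\be_{\lceil\alpha n\rceil})\longrightarrow
\ell(\alpha):=\int\Omega_\alpha\dd\nu_\alpha=\int_0^1v(P_{\alpha,\psi})\dd\psi .
\]
By monotonicity, $\|\be_n-\be_t\|_\infty\le v(\be_n)-v(\be_t)$. So
\eqref{eq:pointwise} for $\alpha<1$ gives
\[
\limsup\E\Delta(1)\le
\ell(1)-\ell(\alpha)+\sup_\psi\|P_{1,\psi}-P_{\alpha,\psi}\|_\infty .
\]
By Lemma~\ref{lem:regular}, the right-hand side tends to $0$ as $\alpha\to1$.
\end{proof}

\end{document}
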